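\documentclass[twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm E}

\title{On optimal stationary couplings without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\"uschendorf and Sei (2012) showed that sums of shifted subgradients of a convex function define optimal stationary couplings, and extended this theorem to random fields and to general costs. Their proofs rest on a gluing lemma for stationary measures. We obtain the same theorems, under the same hypotheses, from weak duality. For the squared distance, conditional expectation produces an exact dual solution. For a general cost $c\ge0$ it suffices to add the defining inequalities over a block of length $N$ and discard the boundary terms. This second argument needs no conditioning, and it also gives the $\bar\varrho$ distance directly, with error $O(1/N)$.
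\end{abstract}

\section{Introduction}

The $\bar\varrho$ distance of \citet{GNS} compares two stationary processes through their long blocks. Let $\mu$, $\nu$ be stationary laws on $E_1^\Z$, $E_2^\Z$, where $E_1$, $E_2$ are Polish spaces, and let $c:E_1\times E_2\to\R$ be a measurable cost. Write $x^N=(x_0,\dots,x_{N-1})$, let $\mu^N$, $\nu^N$ be the laws of these blocks, and put
\begin{equation}\label{eq:cN}
 c_N(x,y)=\frac1N\sum_{t=0}^{N-1}c(x_t,y_t),\qquad
 \bar c_N(\mu,\nu)=\inf\{\E c_N(\tilde X,\tilde Y)\mid \tilde X\sim\mu^N,\ \tilde Y\sim\nu^N\}.
\end{equation}
For a metric $c=\varrho$, the $\bar\varrho$ distance is $\sup_N\bar c_N(\mu,\nu)$. Gray, Neuhoff and Shields proved that it equals
\begin{equation}\label{eq:cs}
 \bar c_{\rm s}(\mu,\nu)=\inf\{\E c(\tilde X_0,\tilde Y_0)\mid (\tilde X,\tilde Y)\text{ jointly stationary},\ \tilde X\sim\mu,\ \tilde Y\sim\nu\}.
\end{equation}
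We call the pairs in \eqref{eq:cs} \emph{stationary couplings}, and the minimizers \emph{optimal}.

The main theorem of \citet{RS} supplies explicit minimizers. If $F=(F_0,\dots,F_{n-1})$ is a subgradient of a convex function of $n$ variables, then a stationary process $X$ and its image
\begin{equation}\label{eq:code}
 Y_t=\sum_{k=0}^{n-1}F_k(X_{t-k},\dots,X_{t-k+n-1})
\end{equation}
form an optimal stationary coupling for the squared distance, provided the variables involved are square integrable. The theorem is given there for values in $\R$ and in $\R^m$, for random fields on groups, and for general costs.

There is one obstacle to proving it. The subgradient $F(X^n)$ is a function of $X$, and a competing pair $(\tilde X,\tilde Y)$ contains no copy of $X$ that is coded into $\tilde Y$. R\"uschendorf and Sei create such a copy by gluing the two couplings into a triple $(X,Y,\tilde X)$. An arbitrary gluing need not be stationary. So one has to disintegrate measures on the sequence space and check that the resulting triple is shift invariant (their Appendix~A). For random fields one must first pass to a countable subgroup. We know of no other proof in the literature.

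The aim of this paper is to prove all four versions without this construction. We derive inequalities in which only $Y$ and a free variable $z$ are tied together, and then substitute the competing pair for $(z,Y)$. Neither a third process nor a conditional distribution appears.

The statements, and the shift identity \eqref{eq:shift} below, are due to \citet{RS}. Certifying optimality by dual potentials is the classical method of \citet{KS}, \citet{RR} and \citet{R91}. Dual problems for invariant couplings were studied by \citet{LM} and \citet{Zaev}, and \citet{OMN} note the duality for the long-run average cost. We use no duality theorem, since the potentials can be written down. Convex potentials are combined with conditional expectations in the barycentric transport of \citet{GRST} and, closer to our use, in the duality of \citet{GJNS} for free probability. In a similar spirit, \citet{Golse} used duality to remove gluing from the triangle inequality for Wasserstein distances.

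Section~\ref{sec:2} treats the squared distance on $\R^m$, and Section~\ref{sec:3} carries the proof over to arbitrary groups. Section~\ref{sec:4}, which is independent of both, deals with general costs. A supplement on costs of either sign is placed in the Appendix. The representation theorems and curvature criteria of \citet{RS} are separate results and are not considered here.

\section{Dual potentials for stationary processes w.r.t.\ squared distance}\label{sec:2}

Let $\Omega=(\R^m)^\Z$ with $m\ge1$, and let $(Lx)_t=x_{t-1}$ be the shift. Fix $n\ge1$ and write $x^{(s)}=(x_s,\dots,x_{s+n-1})$ for the window starting at $s$, so that $x^{(0)}=x^n$. Let $f:(\R^m)^n\to\R$ be convex and let $F=(F_0,\dots,F_{n-1})$ be a measurable choice of subgradients, that is,
\begin{equation}\label{eq:sub}
 z\cdot F(w)-f(z)\le w\cdot F(w)-f(w)\qquad\text{for all }w,z\in(\R^m)^n.
\end{equation}
The code \eqref{eq:code} is the map $S:\Omega\to\Omega$ given by $S_t(x)=\sum_kF_k(x^{(t-k)})$. It commutes with $L$, so $(X,S(X))$ is jointly stationary whenever $X$ is stationary. The next statement comprises both theorems of Section~2 of \citet{RS}.

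\begin{theorem}[Squared distance on $\R^m$]\label{thm:quad}
Let $X$ be a stationary process such that $X_0$ and $F(X^n)$ are square integrable, and let $Y=S(X)$. Then every stationary coupling $(\tilde X,\tilde Y)$ of the laws $\mu$ of $X$ and $\nu$ of $Y$ satisfies
\[
 \E\|\tilde X_0-\tilde Y_0\|^2\ge\E\|X_0-Y_0\|^2 .
\]
\end{theorem}

\begin{proof}
Put $V=F(X^n)$. Then $Y_0$ is square integrable, and $f(X^n)$ is integrable because \eqref{eq:sub} gives $X^n\cdot F(0)\le f(X^n)-f(0)\le X^n\cdot V$. By stationarity,
\begin{equation}\label{eq:shift}
 \E[X_0\cdot Y_0]=\sum_k\E[X_0\cdot F_k(X^{(-k)})]=\E[X^n\cdot V].
\end{equation}
Choose measurable functions $g=(g_0,\dots,g_{n-1})$ and $\psi$ on $\Omega$ with
\[
 g(Y)=\E[V\mid Y],\qquad \psi(Y)=\E[X^n\cdot V-f(X^n)\mid Y].
\]
Take conditional expectations given $Y$ in \eqref{eq:sub} with $w=X^n$, and in the definition of $Y_0$. For $\nu$-almost every $y$ we get
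\begin{equation}\label{eq:dual}
 z\cdot g(y)\le f(z)+\psi(y)\ \text{ for all }z,\qquad\quad y_0=\sum_kg_k(L^ky).
\end{equation}
The inequality holds first for rational $z$ and then for all $z$ by continuity. The identity uses $\E[F_k(X^{(-k)})\mid Y]=g_k(L^kY)$, which holds since $(X^{(-k)},L^kY)$ has the law of $(X^n,Y)$ and $\sigma(L^kY)=\sigma(Y)$.

As $\tilde Y\sim\nu$, we may use \eqref{eq:dual} at $y=\tilde Y$. Together with joint stationarity this gives
\begin{align*}
 \E[\tilde X_0\cdot\tilde Y_0]
 &=\sum_k\E[\tilde X_0\cdot g_k(L^k\tilde Y)]
 =\E[\tilde X^n\cdot g(\tilde Y)]\\
 &\le\E f(X^n)+\E\psi(Y)=\E[X^n\cdot V]=\E[X_0\cdot Y_0].
\end{align*}
The two pairs have the same marginal second moments, so the theorem follows.
\end{proof}

\begin{remark}
The functions $g$ and $\psi$ do not depend on the competing pair, so they describe all minimizers at once. A stationary coupling is optimal exactly when the inequality in \eqref{eq:dual} is almost surely an equality at $(z,y)=(\tilde X^n,\tilde Y)$. Applied to $(X,Y)$, this shows that $\psi=f^*\circ g$ holds $\nu$-almost everywhere, where $f^*$ is the convex conjugate. Hence $(\tilde X,\tilde Y)$ is optimal if and only if $g(\tilde Y)\in\partial f(\tilde X^n)$ almost surely.
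\end{remark}

\section{Dual potentials for random fields}\label{sec:3}

Conditional expectations exist on every probability space, so the preceding proof places no restriction on the index group. Let $G$ be any group with unit $e$, acting on $\Omega=\R^G$ by $(ax)_b=x_{a^{-1}b}$. We use the product $\sigma$-field; Borel measures are covered by restricting them to it. Stationarity now means invariance under all $a\in G$.

Let $K\subset G$ be finite and write $x_K=(x_a)_{a\in K}$. For a convex $f:\R^K\to\R$ with measurable subgradient $F=(F_a)_{a\in K}$, define
\begin{equation}
 S_e(x)=\sum_{a\in K}F_a\big((ax)_K\big),\qquad S_b(x)=S_e(b^{-1}x).
\end{equation}
Then $S(ax)=aS(x)$. The following is the last theorem of Section~3 of \citet{RS}.

\begin{theorem}[Random fields on arbitrary groups]\label{thm:field}
Let $X$ be a stationary random field with $X_e$ and $F(X_K)$ square integrable, and let $Y=S(X)$. Then $(X,Y)$ minimizes $\E(\tilde X_e-\tilde Y_e)^2$ among all stationary couplings of the laws of $X$ and $Y$.
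\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:quad} with $X_K$ in place of $X^n$ and $a\in K$ in place of $L^k$. Thus $V=F(X_K)$, and the identity in \eqref{eq:dual} reads $y_e=\sum_{a\in K}g_a(ay)$. Since $x_e=(ax)_a$, stationarity gives
\[
 \E[\tilde X_e\tilde Y_e]=\E[\tilde X_K\cdot g(\tilde Y)]\le\E f(X_K)+\E\psi(Y)=\E[X_K\cdot V]=\E[X_eY_e].\qedhere
\]
\end{proof}

\section{Dual potentials for general cost functions}\label{sec:4}

We return to the time set $\Z$ and to a measurable cost $c$ on Polish spaces $E_1$, $E_2$. Here $F$ cannot be replaced by its conditional mean, but it cancels when we sum over time.

We use weak duality in the following form, for which no novelty is claimed. If $u$ is continuous, then $\Psi(y)=\inf_zu(z,y)$ is measurable and the lemma just says that $u(\tilde Z,\tilde Y)\ge\Psi(\tilde Y)\sim\Psi(Y)\ge R$.

\begin{lemma}\label{lem:weak}
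Let $A$, $B$ be Polish spaces and $u:A\times B\to\R$ measurable. Let $Y$ be a $B$-valued and $R$ a real random variable such that, almost surely, $u(z,Y)\ge R$ for all $z\in A$. Then every random pair $(\tilde Z,\tilde Y)$ with $\tilde Y\sim Y$ satisfies
\[
 P(u(\tilde Z,\tilde Y)\le r)\le P(R\le r),\qquad r\in\R.
\]
In particular $\E u(\tilde Z,\tilde Y)\ge\E R$ if $R$ is integrable.
\end{lemma}

\begin{proof}
Let $C\subset\{u\le r\}$ be compact and let $C'$ be its projection to $B$, which is compact too. Then $P((\tilde Z,\tilde Y)\in C)\le P(Y\in C')\le P(R\le r)$. Take the supremum over $C$, using that Borel probability measures on Polish spaces are inner regular with respect to compact sets.
\end{proof}

Recall that $y$ is a \emph{$c$-supergradient} of $\varphi$ at $x$, written $y\in\partial^c\varphi(x)$, if $z\mapsto c(z,y)-\varphi(z)$ is minimal at $z=x$. Let $X$ be a stationary process in $E_1$, and let $f:E_1^n\to\R$ and $F:E_1^n\to E_2^n$ be measurable. Put
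\begin{equation}
 V_s=(V_{s,k})_{0\le k<n}=F(X^{(s)}),\qquad h_t(z)=\frac1n\sum_{k=0}^{n-1}c(z,V_{t-k,k}),\quad z\in E_1 .
\end{equation}
The construction of \citet{RS} takes $Y=S(X)$, where $S:E_1^\Z\to E_2^\Z$ is measurable, commutes with the shift, and almost surely
\begin{equation}\label{eq:hyp}
 V_0\in\partial^{c_n}f(X^n),\qquad Y_0\in\partial^ch_0(X_0).
\end{equation}
They also assume that $f$ is $c_n$-concave, but only \eqref{eq:hyp} is needed. The first assertion below is their Theorem~4.1.

\begin{theorem}[General cost functions]\label{thm:gen}
Assume \eqref{eq:hyp}, and let $c(X_0,Y_0)$, $f(X^n)$ and $c(X_k,V_{0,k})$, $0\le k<n$, be integrable. Then $(X,Y)$ is an optimal stationary coupling of its marginal laws $\mu$, $\nu$. If $c\ge0$, then moreover, with $\kappa=\E c_n(X^n,V_0)$,
\begin{equation}\label{eq:rate}
 \bar c_N(\mu,\nu)\ge\E c(X_0,Y_0)-\frac{n-1}{N}\,\kappa\qquad\text{for all }N\ge n.
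\end{equation}
\end{theorem}

\begin{proof}
Let $c\ge0$; for other costs see the Appendix. Put
\[
 a_t=c(X_t,Y_t)-h_t(X_t),\qquad b_s=c_n(X^{(s)},V_s)-f(X^{(s)}).
\]
By \eqref{eq:hyp} and stationarity, almost surely, for all $s$, $t$ and all sequences $z$,
\begin{equation}\label{eq:two}
 c(z_t,Y_t)\ge a_t+h_t(z_t),\qquad c_n(z^{(s)},V_s)\ge b_s+f(z^{(s)}).
\end{equation}
In addition,
\begin{equation}\label{eq:drop}
 \sum_{t=0}^{N-1}h_t(z_t)\ge\sum_{s=0}^{N-n}c_n(z^{(s)},V_s),
\end{equation}
because each term $\frac1nc(z_{s+k},V_{s,k})$ on the right also occurs on the left, and the remaining terms on the left are nonnegative. Adding up \eqref{eq:two} and \eqref{eq:drop}, we obtain
\begin{equation}\label{eq:block}
 \sum_{t=0}^{N-1}c(z_t,Y_t)-\sum_{s=0}^{N-n}f(z^{(s)})\ \ge\ \sum_{t=0}^{N-1}a_t+\sum_{s=0}^{N-n}b_s\qquad\text{for all }z\in E_1^N.
\end{equation}
The left side is a function of $(z,Y^N)$ alone, and the right side does not involve $z$. By stationarity $\E h_t(X_t)=\kappa$. So for any coupling $(\tilde X,\tilde Y)$ of $\mu^N$ and $\nu^N$, Lemma~\ref{lem:weak} yields
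\[
 N\,\E c_N(\tilde X,\tilde Y)-(N-n+1)\E f(X^n)\ge N\big(\E c(X_0,Y_0)-\kappa\big)+(N-n+1)\big(\kappa-\E f(X^n)\big).
\]
This is \eqref{eq:rate}. Every stationary coupling has cost at least $\bar c_N(\mu,\nu)$, so optimality follows as $N\to\infty$.
\end{proof}

\begin{remark}
a) The blocks of $(X,Y)$ show that $\bar c_N(\mu,\nu)\le\E c(X_0,Y_0)$. For $c\ge0$ we therefore get
\[
 \sup_N\bar c_N(\mu,\nu)=\bar c_{\rm s}(\mu,\nu)=\E c(X_0,Y_0)
\]
without appeal to the representation theorem of \citet{GNS}.

b) Let $c(x,y)=\|x-y\|^2$ and let $f$, $F$, $Y$ be as in Theorem~\ref{thm:quad}. Then \eqref{eq:hyp} holds with $\|z\|^2/n-2f(z)$ in place of $f$ and $nF$ in place of $F$. Indeed, the first condition is \eqref{eq:sub}, and $c(z,Y_0)-h_0(z)$ is constant in $z$. So the proof above also gives Theorem~\ref{thm:quad}, with no conditioning at all.
\end{remark}

\appendix
\section*{Appendix}
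\section{Costs of either sign}

The computation in \citet{RS} shifts the terms $c(\tilde X_0,V_{-k,k})$ one at a time under the expectation. Their expectations exist if $c\ge0$, but for a cost of either sign this is not among the hypotheses, and some further argument is needed. For completeness we show that Theorem~\ref{thm:gen} holds for every real-valued $c$, the infimum in \eqref{eq:cs} being taken over the couplings whose expected cost is defined. The boundary terms are now kept, and they disappear in the limit.

Let $(\tilde X,\tilde Y)$ be a stationary coupling. We may assume $\E c^+(\tilde X_0,\tilde Y_0)<\infty$. Fix $M>0$ and put $c^M=\max(c,-M)$. Fix also a point $o\in E_1$. For $N\ge n$, extend each $z\in E_1^N$ by setting $z_t=o$ outside $I=\{0,\dots,N-1\}$. In place of \eqref{eq:drop} we have the identity
\[
 \sum_{t\in I}h_t(z_t)=\sum_{s=1-n}^{N-1}c_n(z^{(s)},V_s)-D_N,\qquad
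 D_N=\frac1n\sum_{s=1-n}^{N-1}\ \sum_{k:\,s+k\notin I}c(o,V_{s,k}).
\]
Hence \eqref{eq:two} gives, for all $z\in E_1^N$,
\[
 u_N(z,Y^N):=\sum_{t\in I}c^M(z_t,Y_t)-\sum_{s=1-n}^{N-1}f(z^{(s)})\ \ge\ \sum_{t\in I}a_t+\sum_{s=1-n}^{N-1}b_s-D_N=:R_N .
\]
The variables $U_N=u_N(\tilde X^N,\tilde Y^N)$ and $R_N$ differ from the sums
\[
 \sum_{t\in I}\big(c^M(\tilde X_t,\tilde Y_t)-f(\tilde X^{(t)})\big)\qquad\text{and}\qquad\sum_{t\in I}(a_t+b_t),
\]
respectively, by a fixed number of real-valued boundary terms. The laws of these terms do not depend on $N$, so after division by $N$ they tend to $0$ in probability.

By Birkhoff's theorem, the averages of an integrable stationary sequence converge almost surely to an integrable limit with the same mean. Thus $U_N/N\to U$ and $R_N/N\to R$ in probability, where
\[
 \E U=\E c^M(\tilde X_0,\tilde Y_0)-\E f(X^n),\qquad \E R=\E c(X_0,Y_0)-\E f(X^n).
\]
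Lemma~\ref{lem:weak} gives $P(U_N/N\le r)\le P(R_N/N\le r)$ for all $r$. This passes to the limit at all common continuity points of the two limiting distribution functions, so $\E U\ge\E R$. Letting $M\to\infty$, we conclude by monotone convergence that $\E c(\tilde X_0,\tilde Y_0)\ge\E c(X_0,Y_0)$.\hfill$\Box$

\end{document}
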